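\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\Sl}{\mathsf S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}

\title{Energy balance for viscous and rate-independent gradient damage\\ without elliptic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
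\maketitle

\begin{abstract}
We study unidirectional damage in a linearly elastic body, with a gradient regularization of $q$-Laplacian type. For $q>d$, and under a regularity hypothesis on the elasticity operator, Knees, Rossi and Zanini obtained viscous solutions and vanishing viscosity limits satisfying an energy inequality. They later obtained the energy balance in smooth three-dimensional domains with pure Dirichlet conditions.

We prove the energy balance and the existence of Balanced Viscosity solutions for every $q>1$, in every dimension, on every Lipschitz domain, with mixed boundary conditions and bounded measurable elastic coefficients. For $q\le d$ we assume a softening condition on the degradation function, which holds whenever this function is convex and nondecreasing. In particular, the result covers the Ambrosio--Tortorelli model in three-dimensional elasticity. The proof rests on a chain rule inequality in which the monotonicity of the damage variable replaces higher integrability of the strain.
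\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. We consider the system
\begin{subequations}\label{system}
\begin{align}
&-\operatorname{div}\big(g(z)\bbC\varepsilon(u+u_D)\big)=\ell,\\
&\partial\mathrm R_1(z_t)+\epsilon z_t-\operatorname{div}\big((1+|\nabla z|^2)^{\frac{q-2}2}\nabla z\big)+f'(z)
+\tfrac12g'(z)\bbC\varepsilon(u+u_D):\varepsilon(u+u_D)\ni0\label{flowrule}
\end{align}
\end{subequations}
in $\Omega\times(0,T)$, with Neumann conditions for the damage variable $z$ and mixed conditions for the displacement $u$. Here $\varepsilon(\cdot)$ is the symmetrized gradient and $g$ is bounded away from zero. The potential $\mathrm R_1(v)$ equals $\kappa|v|$ for $v\le0$ and $+\infty$ for $v>0$, so that $z$ can only decrease. The system is viscous for $\epsilon>0$ and rate-independent for $\epsilon=0$.

The driving energy is not convex, so rate-independent evolutions may jump. Following \cite{EM}, one selects the jumps by letting $\epsilon\to0$. The limit should be a \emph{Balanced Viscosity solution} \cite{MRS}: it is locally stable outside its jumps, and it satisfies an energy balance that accounts for the viscous dissipation during the jumps.

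\paragraph{Existing results.}
Our starting point is the paper \cite{KRZ15} by Knees, Rossi and Zanini. They assume $q>d$, a Lipschitz tensor $\bbC$, and that the elasticity operator is an isomorphism from $W^{1,p}_{\Gamma_D}$ onto $W^{-1,p}_{\Gamma_D}$ for some $p>d$. They construct viscous solutions \cite[Thm.~3.5]{KRZ15} and their parameterized limits \cite[Thm.~7.4]{KRZ15}. Both satisfy an energy \emph{inequality}, and the corresponding identity is posed as an open problem in \cite[Rem.~3.4]{KRZ15}. In \cite{KRZ19} the same authors obtain the identity, and Balanced Viscosity solutions, for $d=3$ and $q>3$ in a $\mathrm C^{1,1}$ domain with pure Dirichlet conditions.

The standard Laplacian, $q=2$, has been treated in the plane, where any integrability exponent $p>2$ for the strain suffices; see \cite{KRZ13,Neg} and, for staggered schemes, \cite{AN}. In higher dimensions, \cite{KRZ13,CL} use fractional or higher order regularizations instead. Related parabolic flows are studied in \cite{BM}, with irreversibility and $q>d$, and in \cite{Rak}, with $q=2$, scalar $u$ and no irreversibility. To our knowledge, Balanced Viscosity solutions of \eqref{system} were not known to exist for $d\ge3$ if $q\le d$, nor on nonsmooth domains.

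\paragraph{Our results.}
We assume only that $\bbC$ is bounded, measurable and elliptic, and that the loads and the initial datum have finite energy. If $q>d$, no monotonicity or convexity of $g$ is needed. If $1<q\le d$, we assume the softening condition (H2) of Section~\ref{s:prelim}. We prove the following.
\begin{itemize}
\item For $\epsilon>0$, viscous solutions exist. Each of them satisfies the energy balance, as well as \eqref{flowrule} in a pointwise form (Theorem~\ref{t:visc}).
\item As $\epsilon\to0$, any family of viscous solutions has a subsequence that converges, after reparameterization, uniformly in $W^{1,q}(\Omega)$. The limit is a non-degenerate parameterized Balanced Viscosity solution (Theorem~\ref{t:main}). The subsequence can also be chosen to converge at every physical time (Corollary~\ref{c:bv}).
\item The energy inequalities in \cite[Thms.~3.5 and 7.4]{KRZ15} are equalities (Corollary~\ref{c:krz}).
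\end{itemize}

\paragraph{The chain rule.}
The main step is a lower energy estimate along monotone curves, Theorem~\ref{t:chain}. As in \cite{DFT,Neg}, we derive it from Riemann sums. Let $\phi_k\ge0$ be the decrements of $z$ along a partition, and $W_k$ the elastic energy densities. The nonconvexity produces errors of the type $\sum_k\int_\Omega\phi_k^2W_k\dd x$. If the strain is bounded in $L^p$ with $p>d$, and $q\ge2$, the gradient term absorbs them. Here $W_k$ is only bounded in $L^1$, and we show directly that the errors vanish.

For $q>d$, a dyadic chaining argument of Rademacher--Menshov type shows that all strains along the curve lie below a single $L^2$ function. For $q\le d$, we use that $z$ is a bounded subsolution of a quasilinear equation. A classical exponential test function gives a Hardy-type inequality for the released energy. It also gives uniform continuity of $z$ in time outside sets of small capacity. By the Hardy-type inequality, such sets carry little released energy.

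\paragraph{Plan of the paper.}
Section~\ref{s:prelim} contains the assumptions and the properties of the energy. In Section~\ref{s:visc} we state the chain rule and the results for $\epsilon>0$. These are proved in Sections~\ref{s:chain} and~\ref{s:discr}. Section~\ref{s:limit} treats the limit $\epsilon\to0$ and ends with the questions that remain open.

\section{Preliminaries}\label{s:prelim}

\subsection{Set-up}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and use the convention $\infty\cdot0=0$. Let $\Gamma_D\subset\partial\Omega$ be closed and of positive surface measure, and set
\[
\calU=\{v\in W^{1,2}(\Omega;\R^d):v|_{\Gamma_D}=0\},\qquad
\calZ=W^{1,q}(\Omega)\cap L^\infty(\Omega),\qquad \calZ_+=\{\psi\in\calZ:\psi\ge0\}.
\]
The next two assumptions hold throughout the paper.

\begin{assumption}
The tensor $\bbC\in L^\infty(\Omega;\mathrm{Lin}(\R^{d\times d}_{\rm sym},\R^{d\times d}_{\rm sym}))$ is symmetric and uniformly positive definite. Moreover $\kappa\ge0$, $\ell\in \mathrm C^1([0,T];\calU^*)$ and $u_D\in \mathrm C^1([0,T];W^{1,2}(\Omega;\R^d))$. The functions $f,g\in \mathrm C^1(\R)$ satisfy $f(r)\ge K_1|r|-K_2$ and $\gamma_1\le g(r)\le\gamma_2$, with positive constants $K_i,\gamma_i$.
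\end{assumption}

\begin{assumption}
One of the following holds, and the initial datum $z_0$ belongs to the corresponding set of states $\calK$.
\begin{itemize}
\item[(H1)] $q>d$. In this case $\calK=W^{1,q}(\Omega)$.
\item[(H2)] $1<q\le d$; $f(0)\le f(r)$ and $g(0)\le g(r)$ for $r\le0$; and, for some $\Lambda\ge0$,
\begin{equation}\label{soft}
r\mapsto\exp(\Lambda r)\,g'(r)\quad\text{is nonnegative and nondecreasing on }[0,1].
\end{equation}
In this case $\calK=\{z\in W^{1,q}(\Omega):0\le z\le1\}$.
\end{itemize}
\end{assumption}

The hypotheses of \cite{KRZ15} are a special case of (H1). The conditions for $r\le0$ in (H2) are those used there to keep $z$ in $[0,1]$. Condition \eqref{soft} holds if $g$ is convex and nondecreasing on $[0,1]$. It also holds if $g\in\mathrm C^2$ is convex near $0$ and $g'>0$ on $(0,1]$. The Ambrosio--Tortorelli models correspond to $q=2$, with $g(r)=\gamma_1+r^2$ and $f(r)$ a positive multiple of $(1-r)^2$ or $1-r$ on $[0,1]$.

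A subset of $\calK$ that is bounded in $W^{1,q}(\Omega)$ is also bounded in $L^\infty(\Omega)$; we simply call it \emph{bounded}. For bounded sequences, convergence in $L^1$, convergence in $L^2$ and weak convergence in $W^{1,q}$ are equivalent. We write $z_n\weakto z$ for the last of these.

\paragraph{The energy functional.}
Let $\Phi(p)=\frac1q(1+|p|^2)^{q/2}$ and $A(p)=\mathrm D\Phi(p)=(1+|p|^2)^{\frac{q-2}2}p$. By Korn's inequality,
\[
\calE_2(t,u,z)=\frac12\int_\Omega g(z)\,\bbC\varepsilon(u+u_D(t)):\varepsilon(u+u_D(t))\dd x-\langle\ell(t),u\rangle
\]
has a unique minimizer $u(t,z)\in\calU$, which is bounded in $\calU$ uniformly in $(t,z)$. We denote the minimum by $\calI_2(t,z)$ and set
\begin{gather*}
e(t,z)=\varepsilon(u(t,z)+u_D(t)),\qquad W(t,z)=\tfrac12\bbC e(t,z):e(t,z),\\
\calI(t,z)=\int_\Omega\big(\Phi(\nabla z)+f(z)\big)\dd x+\calI_2(t,z),\qquad
\calJ(t,z)=\calI(t,z)+\kappa\int_\Omega(z_0-z)\dd x.
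\end{gather*}
Along a nonincreasing curve starting at $z_0$, the last integral term is the energy dissipated by $\mathrm R_1$. On $\{z\in\calK:z\le z_0\}$ the functional $\calJ$ is bounded below and has bounded sublevels, uniformly in $t$. Since $\calI_2(\cdot,z)$ is a quadratic form in $(\ell,u_D)$, it is of class $\mathrm C^1$, and
\[
\partial_t\calI(t,z)=\int_\Omega g(z)\bbC e(t,z):\varepsilon(\dot u_D(t))\dd x-\langle\dot\ell(t),u(t,z)\rangle
\]
is bounded uniformly in $(t,z)$.

\subsection{Properties of the energy functional}

\begin{lemma}\label{l:elastic}
For $z,\tilde z\in\calZ$ in a bounded subset of $L^\infty(\Omega)$, and with $W=W(t,z)$,
\begin{gather}
\|e(\tilde t,\tilde z)-e(t,z)\|_2\le C\big(|\tilde t-t|+\|(\tilde z-z)\,e(t,z)\|_2\big),\label{edep}\\
-\frac1{\gamma_1}\int_\Omega(g(\tilde z)-g(z))^2W\dd x\le\calI_2(t,\tilde z)-\calI_2(t,z)-\int_\Omega(g(\tilde z)-g(z))W\dd x\le0.\label{expand}
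\end{gather}
\end{lemma}

\begin{proof}
Write $u,e$ and $\tilde u,\tilde e$ for the displacements and strains at $(t,z)$ and $(\tilde t,\tilde z)$. The Euler--Lagrange equations give, for $v\in\calU$,
\[
\int_\Omega g(\tilde z)\bbC(\tilde e-e):\varepsilon(v)\dd x=\int_\Omega(g(z)-g(\tilde z))\bbC e:\varepsilon(v)\dd x+\langle\ell(\tilde t)-\ell(t),v\rangle.
\]
The choice $v=\tilde u-u$ and Korn's inequality yield \eqref{edep}. The equation for $u$ also gives
\[
\calE_2(t,u+v,\tilde z)=\calI_2(t,z)+\int_\Omega\Big[(g(\tilde z)-g(z))\big(W+\bbC e:\varepsilon(v)\big)+\tfrac12g(\tilde z)\bbC\varepsilon(v):\varepsilon(v)\Big]\dd x.
\]
Taking $v=0$ gives the upper bound in \eqref{expand}. Minimizing the integrand pointwise in $\varepsilon(v)$ gives the lower bound.
\end{proof}

By \eqref{edep} and dominated convergence, $e$ (in $L^2$), $u$ (in $\calU$), $\calI_2$ and $\partial_t\calI$ are continuous along sequences $t_n\to t$, $z_n\weakto z$ in $\calK$. By \eqref{expand}, $\calJ(t,\cdot)$ is G\^ateaux differentiable on $\calZ$. Its derivative is the \emph{driving force} $\xi=\mathrm D_z\calI-\kappa$, given by
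\[
\langle\xi(t,z),\psi\rangle=\int_\Omega A(\nabla z)\cdot\nabla\psi+\big(f'(z)+g'(z)W(t,z)-\kappa\big)\psi\dd x .
\]
A \emph{weight} is a positive function $m\in \mathrm C(\overline\Omega)$. We define the \emph{slopes}
\[
\Sl_m(t,z)=\sup\{\langle\xi(t,z),\psi\rangle:\psi\in\calZ_+,\ \|m\psi\|_2\le1\}\in[0,\infty],\qquad \Sl=\Sl_1 .
\]
Each $\Sl_m$ is comparable to $\Sl$. The identity $\Sl(t,z)=0$ is the local stability condition. The following representation is standard for unilateral slopes, cf.\ \cite{Neg,KN}.

\begin{lemma}\label{l:measure}
If $\Sl(t,z)<\infty$, then $\xi(t,z)$ is a finite Radon measure on $\overline\Omega$. Its positive part has a density in $L^2(\Omega)$, denoted by $\xi^+$, and
\[
\Sl(t,z)=\|\xi^+\|_2,\qquad \Sl_m(t,z)\le\|\xi^+/m\|_2 .
\]
\end{lemma}

\begin{proof}
We have $\langle\xi,\psi\rangle\le\Sl\|\psi\|_2$ on the convex cone $\calZ_+$. The Hahn--Banach sandwich theorem gives $h\in L^2(\Omega)$ with $\|h\|_2\le\Sl$ and $\langle\xi,\psi\rangle\le\int h\psi$ on $\calZ_+$. Thus $h-\xi$ is a positive functional on $\mathrm C^1(\overline\Omega)$, hence a measure, and $\xi^+\le h^+$. In particular $\|\xi^+\|_2\le\Sl$.

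The inequality $\langle\xi,\psi\rangle\le\int\xi^+\psi$ holds for smooth $\psi\ge0$. It extends to $\calZ_+$ by uniformly bounded approximation in $W^{1,q}$. The Cauchy--Schwarz inequality gives the remaining bounds.
\end{proof}

Thus $\Sl$ is the $L^2$-distance of $-\mathrm D_z\calI$ from the subdifferential of $\int_\Omega\mathrm R_1$ at $0$, which is the quantity used in \cite{KRZ15}.

\begin{lemma}\label{l:lsc}
Let $t_n\to t$ and $z_n\weakto z$ in $\calK$. Then
\[
\calJ(t,z)\le\liminf_n\calJ(t_n,z_n),\qquad \Sl_m(t,z)\le\liminf_n\Sl_m(t_n,z_n).
\]
If $\calJ(t_n,z_n)\to\calJ(t,z)$, then $z_n\to z$ strongly in $W^{1,q}(\Omega)$.
\end{lemma}

\begin{proof}
All terms of $\calJ$ converge, except possibly $\frac1q\|(1,\nabla z_n)\|_q^q$. The assertions on $\calJ$ therefore follow from the weak lower semicontinuity and uniform convexity of this norm.

For the slope we use the truncation argument of Boccardo and Murat \cite{BoM}. We may assume that $\Sl_m(t_n,z_n)$ converges to a finite limit. Let $T_\eta$ be the truncation at the levels $\pm\eta$. Testing $\xi(t_n,z_n)$ with $\eta+T_\eta(z_n-z)\in\calZ_+$ gives
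\[
\int_\Omega A(\nabla z_n)\cdot\nabla T_\eta(z_n-z)\dd x\le C\eta.
\]
Put $\vartheta_n=(A(\nabla z_n)-A(\nabla z))\cdot\nabla(z_n-z)\ge0$. Since $T_\eta(z_n-z)\weakto0$ in $W^{1,q}$, we get
\[
\limsup_n\int_{\{|z_n-z|<\eta\}}\vartheta_n\dd x\le C\eta\qquad\text{for every }\eta>0.
\]
Hence $\vartheta_n\to0$ in measure. Since $A$ is continuous and strictly monotone, $\nabla z_n\to\nabla z$ in measure, and so $A(\nabla z_n)\weakto A(\nabla z)$ in $L^{q'}$. The lower order terms converge in $L^1$. Therefore $\langle\xi(t_n,z_n),\psi\rangle\to\langle\xi(t,z),\psi\rangle$ for every $\psi\in\calZ$, and the claim follows.
\end{proof}

\section{The viscous problem}\label{s:visc}

\begin{definition}\label{d:visc}
Let $\epsilon>0$. A \emph{viscous solution} is a bounded nonincreasing curve $z:[0,T]\to\calK$ such that $z\in W^{1,2}(0,T;L^2(\Omega))$, $z(0)=z_0$, and
\begin{equation}\label{edi}
\calJ(T,z(T))+\int_0^T\Big(\frac\epsilon2\|z'\|_2^2+\frac1{2\epsilon}\Sl(t,z)^2\Big)\dd t\le\calJ(0,z_0)+\int_0^T\partial_t\calI(t,z)\dd t.
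\end{equation}
\end{definition}

Inequality \eqref{edi} is the energy inequality of \cite[Prop.~3.3]{KRZ15} on $[0,T]$. Hence the weak solutions of that paper are viscous solutions.

We state the chain rule for a class of curves that also contains the vanishing viscosity limits. It is modelled on the admissible curves of \cite{MRS}.

\begin{definition}
A curve $(t,z):[a,b]\to[0,T]\times\calK$ is \emph{admissible} if:
\begin{itemize}
\item[(i)] $t$ is nondecreasing and absolutely continuous, and $z$ is nonincreasing, bounded, and continuous in $L^2(\Omega)$;
\item[(ii)] $z$ is locally absolutely continuous in $L^2(\Omega)$ on $G=\{s:\Sl(t(s),z(s))>0\}$, and $\int_G\Sl(t,z)\|z'\|_2\dd s<\infty$;
\item[(iii)] $t$ is constant on every interval on which $\Sl(t,z)\equiv\infty$.
\end{itemize}
\end{definition}

The set $G$ is relatively open by Lemma~\ref{l:lsc}. Outside $G$ no differentiability of $z$ is required, and products such as $\Sl\|z'\|_2$ are defined to be zero there.

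\begin{theorem}[Chain rule inequality]\label{t:chain}
For every admissible curve and every weight $m$,
\begin{equation}\label{chain}
\calJ(t(b),z(b))+\int_a^b\Sl_m(t,z)\|mz'\|_2\dd s\ \ge\ \calJ(t(a),z(a))+\int_a^b\partial_t\calI(t,z)\,t'\dd s .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{s:chain}. The weights serve to identify the direction of $z'$, as follows.

\begin{corollary}\label{c:equal}
Suppose that an admissible curve satisfies the inequality opposite to \eqref{chain} for $m=1$. Then equality holds for $m=1$ on every subinterval, and $z\in\mathrm C([a,b];W^{1,q}(\Omega))$. Moreover,
\begin{equation}\label{align}
\frac{z'}{\|z'\|_2}=-\frac{\xi^+(t,z)}{\Sl(t,z)}\qquad\text{a.e.\ in }\{s\in G:z'(s)\ne0\}.
\end{equation}
\end{corollary}

\begin{proof}
Restrictions of admissible curves are admissible. By Theorem~\ref{t:chain}, the function
\[
s\mapsto\calJ(t(s),z(s))+\int_a^s\big(\Sl(t,z)\|z'\|_2-\partial_t\calI(t,z)t'\big)\dd r
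\]
is therefore nondecreasing. By hypothesis it is then constant. In particular $\calJ(t(\cdot),z(\cdot))$ is continuous, and Lemma~\ref{l:lsc} gives the continuity of $z$ in $W^{1,q}$.

Now compare this equality with \eqref{chain} on arbitrary subintervals. For each weight $m$ we obtain $\Sl\|z'\|_2\le\Sl_m\|mz'\|_2$ a.e.\ in $G$. By Lemma~\ref{l:measure}, at a.e.\ $s\in G$ with $z'(s)\ne0$,
\[
\|\xi^+\|_2\|z'\|_2\le\|\xi^+/m\|_2\|mz'\|_2 .
\]
We may use this simultaneously for all $m=\exp(\theta\psi)$, with $\theta\in\mathbb Q$ and $\psi$ in a countable dense subset of $\mathrm C(\overline\Omega)$. The right-hand side is smooth in $\theta$ and minimal at $\theta=0$. Differentiating gives
\[
\int_\Omega\psi\Big(\frac{|z'|^2}{\|z'\|_2^2}-\frac{(\xi^+)^2}{\|\xi^+\|_2^2}\Big)\dd x=0 .
\]
Since $z'\le0\le\xi^+$, this implies \eqref{align}.
\end{proof}

\begin{theorem}[Existence and energy balance, $\epsilon>0$]\label{t:visc}
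For every $\epsilon>0$ there is a viscous solution. Every viscous solution belongs to $\mathrm C([0,T];W^{1,q}(\Omega))$ and satisfies
\begin{gather}
\epsilon z'(t)+\xi^+(t,z(t))=0\quad\text{in }L^2(\Omega),\ \text{for a.a.\ }t\in(0,T),\label{pde}\\
\calJ(t,z(t))+\epsilon\int_0^t\|z'\|_2^2\dd r=\calJ(0,z_0)+\int_0^t\partial_t\calI(r,z(r))\dd r\quad\text{for all }t\in[0,T].\label{edb}
\end{gather}
\end{theorem}

The proof is given in Section~\ref{s:discr}.

\begin{remark}
Equation \eqref{pde} is the inclusion \eqref{flowrule} in the sense of measures. Indeed, it says that $-\epsilon z'-\mathrm D_z\calI=\xi^--\kappa$. This measure is at least $-\kappa$, and $\xi^-$ is singular with respect to $|z'|\dd x$. This corresponds to $\partial\mathrm R_1(0)=[-\kappa,\infty)$ and $\partial\mathrm R_1(v)=\{-\kappa\}$ for $v<0$.
\end{remark}

\section{Proof of the chain rule of Theorem \ref{t:chain}}\label{s:chain}

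We fix the curve and the weight, and abbreviate
\[
\|v\|=\|mv\|_2,\qquad S(s)=\Sl_m(t(s),z(s)).
\]
The function $S$ is lower semicontinuous. In this section, constants may depend on the curve and on $m$, but not on partitions.

\subsection{Reduction to an estimate of the remainder}

Set $\sigma(s)=t(s)-t(a)+\|z(a)-z(s)\|_1$. By monotonicity,
\[
\sigma(s')-\sigma(s)=t(s')-t(s)+\|z(s)-z(s')\|_1\qquad\text{for }s\le s'.
\]
If $\sigma(b)=0$, the curve is constant and there is nothing to prove. Assume $\sigma(b)>0$.

By (ii) and (iii), $\sigma$ is constant on every interval where $S\equiv\infty$. Hence $\sigma(\{S<\infty\})$ is dense in $[0,\sigma(b)]$. In particular there are points $a_n$ with $S(a_n)<\infty$ and $\sigma(a_n)\to0$. Since $\calJ$ is lower semicontinuous, \eqref{chain} on the intervals $[a_n,b]$ implies \eqref{chain} on $[a,b]$. We may therefore assume that $S(a)<\infty$.

For a partition $P=\{a=s_0<\dots<s_N=b\}$ we write
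\[
z_k=z(s_k),\quad \phi_k=z_k-z_{k+1}\ge0,\quad S_k=S(s_k),\quad W_k=W(t(s_k),z_k),
\]
and $|P|=\max_k(\sigma(s_{k+1})-\sigma(s_k))$. Sums over $k$ run from $0$ to $N-1$. Note that $\sum_k\phi_k=z(a)-z(b)\le C$.

\begin{lemma}\label{l:part}
For every $\delta\in(0,1)$ there is a partition with $|P|\le\delta$ and $S_k<\infty$ for $k<N$, such that for every measurable $\zeta:\Omega\to[0,1]$
\begin{equation}\label{part}
\sum_kS_k\|\zeta\phi_k\|\le(1+\delta)\int_a^bS\|\zeta z'\|\dd s+C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Choose $a=r_0<\dots<r_J=b$ with $\sigma(r_{j+1})-\sigma(r_j)\le\delta$ and $S(r_j)<\infty$ for $j<J$. We refine each interval $[r_j,r_{j+1}]$, starting at $r_j$. Suppose that a node $s_k<r_{j+1}$ has been chosen.

If $S_k\le\delta/J$, put $s_{k+1}=r_{j+1}$. There are at most $J$ steps of this kind in total, and they contribute at most $C\delta$ to the sum.

Otherwise, let $s_{k+1}$ be the first point of $(s_k,r_{j+1}]$ at which $S\le S_k/(1+\delta)$, or $r_{j+1}$ if there is none. This is well defined by lower semicontinuity. Since $S\ge S_k/(1+\delta)>0$ on $[s_k,s_{k+1})$, conditions (i) and (ii) give
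\[
S_k\|\zeta\phi_k\|\le(1+\delta)\int_{s_k}^{s_{k+1}}S\|\zeta z'\|\dd s.
\]
The values $S_k$ decrease geometrically until $r_{j+1}$ is reached, so the construction ends after finitely many steps.
\end{proof}

From now on, $P_n$ denotes the partition given by Lemma~\ref{l:part} for $\delta=1/(n+1)$. The convexity of $\Phi$ and \eqref{expand} give
\[
\calJ(t(s_k),z_{k+1})-\calJ(t(s_k),z_k)\ge-\langle\xi(t(s_k),z_k),\phi_k\rangle-\int_\Omega R_k\dd x\ge-S_k\|\phi_k\|-\int_\Omega R_k\dd x .
\]
Here, with $\Delta g_k=g(z_k)-g(z_{k+1})$,
\[
R_k=|f(z_{k+1})-f(z_k)+f'(z_k)\phi_k|+\Big[\big(\Delta g_k-g'(z_k)\phi_k\big)^++\gamma_1^{-1}(\Delta g_k)^2\Big]W_k .
\]
Adding the increments in $t$ and summing, we obtain
\[
\calJ(t(b),z(b))+\sum_kS_k\|\phi_k\|+\sum_k\int_\Omega R_k\dd x\ge\calJ(t(a),z(a))+\sum_k\int_{s_k}^{s_{k+1}}\partial_t\calI(t(s),z_{k+1})\,t'(s)\dd s.
\]
Along $P_n$, the last sum converges to $\int_a^b\partial_t\calI(t,z)t'\dd s$, because $\partial_t\calI$ is uniformly continuous on the compact subset $[0,T]\times z([a,b])$ of $\R\times L^1(\Omega)$. In view of \eqref{part} with $\zeta=1$, Theorem~\ref{t:chain} follows once we show that
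\begin{equation}\label{goal}
\sum_k\int_\Omega R_k\dd x\to0\qquad\text{along }P_n .
\end{equation}
Below, $\omega$ denotes a bounded nondecreasing function with $\omega(0+)=0$, determined by the moduli of continuity of $f'$ and $g'$ on the range of $z$.

\subsection{The case $q>d$: a maximal estimate for the strain}

Assume (H1). Since $z$ is bounded in $W^{1,q}$, the Gagliardo--Nirenberg inequality gives $\alpha\in(0,1)$ such that
\begin{equation}\label{holder}
\|z(s)-z(s')\|_\infty\le C|\sigma(s)-\sigma(s')|^\alpha .
\end{equation}

\begin{lemma}\label{l:max}
There is $M\in L^2(\Omega)$ such that, for every $s\in[a,b]$, $|e(t(s),z(s))|\le M$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
The point $(t(s),z(s))$ depends only on $\sigma(s)$. For $0\le i\le2^j$, let $z_{j,i}$ and $e_{j,i}$ be the damage and the strain at $\sigma=i2^{-j}\sigma(b)$. Put $M_j=\max_i|e_{j,i}|$. This sequence is nondecreasing, and pointwise
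\[
M_{j+1}\le M_j+\Big(\sum_{i<2^j}|e_{j+1,2i+1}-e_{j,i}|^2\Big)^{1/2}.
\]
The functions $\phi_{j,i}=z_{j,i}-z_{j+1,2i+1}$ are nonnegative, and their sum over $i$ is at most $z(a)-z(b)$. Together with \eqref{holder}, this gives $\sum_i\phi_{j,i}^2\le C2^{-\alpha j}$. By \eqref{edep},
\[
\sum_{i<2^j}\|e_{j+1,2i+1}-e_{j,i}\|_2^2\le C2^{-j}+C\int_\Omega\sum_i\phi_{j,i}^2\,M_j^2\dd x\le C2^{-j}+C2^{-\alpha j}\|M_j\|_2^2 .
\]
Therefore
\[
\|M_{j+1}\|_2\le(1+C2^{-\alpha j/2})\|M_j\|_2+C2^{-j/2},
\]
and $M=\sup_jM_j$ belongs to $L^2(\Omega)$. The bound extends from dyadic values of $\sigma$ to all values, because the strain is continuous in $L^2$.
\end{proof}

We have $R_k\le C\omega(\phi_k)\phi_k(1+W_k)$. Hence, by \eqref{holder} and Lemma~\ref{l:max},
\[
\sum_k\int_\Omega R_k\dd x\le C\omega(C|P_n|^\alpha)\int_\Omega(z(a)-z(b))(1+M^2)\dd x\to0 .
\]
This proves \eqref{goal} under (H1).

\subsection{The case $q\le d$: a Hardy-type estimate and quasi-uniform continuity}

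Assume (H2), so that $0\le z\le1$ and $\sum_k\phi_k\le1$. Put $\rho_k=g'(z_k)W_k\ge0$. By \eqref{soft}, we have $0\le\Delta g_k\le\exp(\Lambda\phi_k)\,g'(z_k)\phi_k$. Consequently
\begin{equation}\label{Rk}
R_k\le\omega(\phi_k)\phi_k+C\phi_k^2\rho_k .
\end{equation}
The definition of the slope gives the subsolution inequality
\begin{equation}\label{sub}
\int_\Omega\big(A(\nabla z_k)\cdot\nabla\psi+\rho_k\psi\big)\dd x\le S_k\|\psi\|+C\int_\Omega\psi\dd x\qquad(\psi\in\calZ_+,\ k<N).
\end{equation}

\begin{lemma}\label{l:hardy}
For every $w\in W^{1,q}(\Omega)$ with $0\le w\le1$, and every partition $P_n$,
\begin{equation}\label{hardy}
\sum_k\int_\Omega w^q\phi_k\big(|\nabla z_k|^q+\rho_k\big)\dd x\le C\int_\Omega\Big(w^q\big(1+|\nabla z(b)|^q\big)+|\nabla w|^q\Big)\dd x+C\sum_kS_k\|w^q\phi_k\| .
\end{equation}
The constant $C$ does not depend on $w$ or $n$.
\end{lemma}

\begin{proof}
Set
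\[
y_k=\exp(z_k),\qquad\chi_k=y_k-y_{k+1},\qquad\nu_k=(1+|\nabla z_k|^2)^{\frac{q-2}2},\qquad H_k=\tfrac1q\big(y_k^2+|\nabla y_k|^2\big)^{q/2}.
\]
The function $(y,p)\mapsto\frac1q(y^2+|p|^2)^{q/2}$ is convex. Its gradient at $(y_k,\nabla y_k)$ is $y_k^{q-1}(\nu_k,A(\nabla z_k))$. Hence
\[
y_k^{q-1}A(\nabla z_k)\cdot\nabla\chi_k\ge H_k-H_{k+1}-y_k^{q-1}\nu_k\chi_k .
\]
We use the test function $\psi=w^qy_k^{q-1}\chi_k\in\calZ_+$. It satisfies $w^q\phi_k\le\psi\le Cw^q\phi_k$ and
\[
\nabla\psi=w^qy_k^{q-1}\nabla\chi_k+(q-1)\psi\nabla z_k+qw^{q-1}y_k^{q-1}\chi_k\nabla w .
\]
Thus
\[
A(\nabla z_k)\cdot\nabla\psi\ge w^q(H_k-H_{k+1})+\psi\,\nu_k\big((q-1)|\nabla z_k|^2-1\big)-qy_k^{q-1}\chi_kw^{q-1}|A(\nabla z_k)||\nabla w| .
\]
Since $q>1$, there is $c>0$ such that $\nu_k((q-1)|\nabla z_k|^2-1)\ge2c|\nabla z_k|^q-C$. By Young's inequality,
\[
qw^{q-1}|A(\nabla z_k)||\nabla w|\le cw^q(1+|\nabla z_k|^q)+C|\nabla w|^q.
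\]
Inserting these bounds in \eqref{sub}, we find
\[
\int_\Omega w^q\phi_k\big(c|\nabla z_k|^q+\rho_k\big)\dd x\le\int_\Omega\Big(w^q(H_{k+1}-H_k)+C\phi_k\big(w^q+|\nabla w|^q\big)\Big)\dd x+CS_k\|w^q\phi_k\| .
\]
It remains to sum over $k$, using $\sum_k\phi_k\le1$, $H_0\ge0$ and $H_N\le C(1+|\nabla z(b)|^q)$.
\end{proof}

The choice $w=1$, together with \eqref{part}, gives
\begin{equation}\label{global}
\sum_k\int_\Omega\phi_k\big(1+|\nabla z_k|^q+\rho_k\big)\dd x\le C\qquad\text{uniformly in }n.
\end{equation}

\begin{lemma}[Quasi-uniform continuity]\label{l:quasi}
For all $\eta,\theta\in(0,1)$ there exist $\delta>0$ and $w\in W^{1,q}(\Omega)$, with $0\le w\le1$ and $\|w\|_{W^{1,q}}\le\theta$, such that
\begin{equation}\label{quasi}
z(s)-z(s')\le4\eta+w^q\quad\text{a.e.\ in }\Omega,\qquad\text{whenever }s\le s'\text{ and }\sigma(s')-\sigma(s)<\delta .
\end{equation}
\end{lemma}

\begin{proof}
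For the partition $P_n$, set $E_k=\{\phi_k>\eta\}$ and $\mu_n=\max_k(\phi_k-\eta)^+$. We split the proof into three steps.

\emph{Step 1: $(\mu_n)$ is bounded in $W^{1,q}(\Omega)$.} By convexity,
\[
B_k:=\Phi(\nabla z_{k+1})-\Phi(\nabla z_k)+A(\nabla z_k)\cdot\nabla\phi_k\ge0.
\]
Take $\psi=\phi_k$ in \eqref{sub}, sum over $k$, and use $\rho_k\ge0$ and \eqref{part}. This gives $\sum_k\int_\Omega B_k\dd x\le C$. Next,
\[
\tfrac1q|\nabla z_{k+1}|^q\le B_k+\Phi(\nabla z_k)+A(\nabla z_k)\cdot\nabla z_{k+1},
\]
so Young's inequality yields $|\nabla\phi_k|^q\le C(B_k+1+|\nabla z_k|^q)$. Since $\phi_k/\eta>1$ on $E_k$, we deduce from \eqref{global} that
\begin{equation}\label{Ek}
\sum_k\int_{E_k}\big(1+|\nabla\phi_k|^q\big)\dd x\le C/\eta .
\end{equation}
As $0\le\mu_n\le1$ and $|\nabla\mu_n|^q\le\sum_k1_{E_k}|\nabla\phi_k|^q$, the claim follows.

\emph{Step 2: $\mu_n\weakto0$ in $W^{1,q}(\Omega)$.} We have $|E_k|\le|P_n|/\eta$. H\"older's inequality, the embedding $W^{1,1}(\Omega)\subset L^{d/(d-1)}(\Omega)$ and \eqref{Ek} give
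\[
\|\mu_n\|_1\le C\sum_k|E_k|^{1/d}\,\|(\phi_k-\eta)^+\|_{W^{1,1}}\le\frac C\eta\Big(\frac{|P_n|}\eta\Big)^{1/d}\to0 .
\]

\emph{Step 3: conclusion.} By Mazur's lemma there is a convex combination $\bar\mu$ of finitely many of the $\mu_n$, say $\mu_1,\dots,\mu_{n_0}$, with $\|\bar\mu\|_{W^{1,q}}\le\eta\theta$. Let $\delta$ be the smallest positive increment of $\sigma$ over an interval of $P_1,\dots,P_{n_0}$.

Suppose that $s\le s'$ and $\sigma(s')-\sigma(s)<\delta$, and let $n\le n_0$. Then $z$ is constant on every interval of $P_n$ contained in $[s,s']$. At most two other intervals of $P_n$ overlap $[s,s']$ in more than a point. By monotonicity,
\[
z(s)-z(s')\le2(\eta+\mu_n).
\]
Taking the convex combination gives $z(s)-z(s')\le2(\eta+\bar\mu)$. Put $w=\min\{1,\bar\mu/\eta\}$. Where $w<1$ we have $z(s)-z(s')\le4\eta$. Where $w=1$ we have $z(s)-z(s')\le1=w^q$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} under (H2)]
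Fix $\eta$ and $\theta$, and let $w$ be given by Lemma~\ref{l:quasi}. For large $n$, the partition $P_n$ satisfies $\max_k\phi_k\le4\eta+w^q$. Since $\eta$ and $\theta$ are arbitrary, $\max_k\phi_k\to0$ in $L^1(\Omega)$. Hence
\[
\sum_k\int_\Omega\omega(\phi_k)\phi_k\dd x\le\int_\Omega\omega(\max_k\phi_k)\dd x\to0 .
\]
For the other term in \eqref{Rk}, we write $\phi_k^2\rho_k\le4\eta\,\phi_k\rho_k+w^q\phi_k\rho_k$. By \eqref{global}, \eqref{hardy} and \eqref{part} with $\zeta=w^q$,
\[
\limsup_{n\to\infty}\sum_k\int_\Omega\phi_k^2\rho_k\dd x\le C\eta+C\int_\Omega\Big(w^q(1+|\nabla z(b)|^q)+|\nabla w|^q\Big)\dd x+C\int_a^bS\|w^qz'\|\dd s .
\]
The constant $C$ is independent of $\eta$ and $\theta$. Let $\theta\to0$ along a sequence for which $w\to0$ a.e. Both integrals on the right tend to zero, by $\|\nabla w\|_q\le\theta$ and dominated convergence. Letting $\eta\to0$ proves \eqref{goal}, and completes the proof of Theorem~\ref{t:chain}.
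\end{proof}

\section{Time-discretization and proof of Theorem \ref{t:visc}}\label{s:discr}

\paragraph{Existence.}
We use De Giorgi's variational interpolation. Let $\tau=T/N$ and $t_k=k\tau$, and start from $z_0$. Given $z_{k-1}$ and $r\in(0,\tau]$, choose
\[
Z_k(r)\in\operatorname{Argmin}\Big\{\calJ(t_k,z)+\frac\epsilon{2r}\|z-z_{k-1}\|_2^2:\ z\in\calK,\ z\le z_{k-1}\Big\},\qquad z_k=Z_k(\tau).
\]
On the constraint set, $\calJ(t_k,\cdot)$ is bounded below and has compact sublevels in $L^2(\Omega)$. Hence minimizers exist. By \cite[Lemma~3.1.2 and Thm.~3.1.4]{AGS}, the function $r\mapsto\|Z_k(r)-z_{k-1}\|_2$ is nondecreasing, and
\begin{equation}\label{degiorgi}
\calJ(t_k,z_k)+\frac\epsilon{2\tau}\|z_k-z_{k-1}\|_2^2+\int_0^\tau\frac\epsilon{2r^2}\|Z_k(r)-z_{k-1}\|_2^2\dd r=\calJ(t_k,z_{k-1}).
\end{equation}

The function $Z_k(r)$ is in fact a minimizer among all $z\in\calZ$ with $z\le z_{k-1}$. This is clear under (H1). Under (H2), it holds because replacing $z$ by $z^+$ does not increase any term of the functional. Variations in the directions $-\psi$, $\psi\in\calZ_+$, therefore give
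\[
\Sl(t_k,Z_k(r))\le\frac\epsilon r\|Z_k(r)-z_{k-1}\|_2=:\Gamma_\tau(t_{k-1}+r).
\]

Let $z_\tau$ be the piecewise affine interpolant of the $z_k$, and let $\underline z_\tau=z_{k-1}$ on $[t_{k-1},t_k)$. Summing \eqref{degiorgi}, we obtain for $j\le N$
\begin{equation}\label{discrete}
\calJ(t_j,z_j)+\int_0^{t_j}\Big(\frac\epsilon2\|z_\tau'\|_2^2+\frac1{2\epsilon}\Gamma_\tau^2\Big)\dd t=\calJ(0,z_0)+\int_0^{t_j}\partial_t\calI(t,\underline z_\tau)\dd t .
\end{equation}
The right-hand side is bounded, and $\calJ(t_k,Z_k(r))\le\calJ(t_k,z_{k-1})$. So all the $Z_k(r)$ lie in a fixed bounded subset of $\calK$, and $z_\tau$ is bounded in $W^{1,2}(0,T;L^2(\Omega))$. Moreover,
\[
\|Z_k(r)-z_{k-1}\|_2\le\|z_k-z_{k-1}\|_2\le C\sqrt{\tau/\epsilon}.
\]

By the Arzel\`a--Ascoli theorem, a subsequence of $(z_\tau)$ converges uniformly in $L^2(\Omega)$, and weakly in $W^{1,2}(0,T;L^2(\Omega))$, to a bounded nonincreasing curve $z$ with values in $\calK$. The other interpolants have the same uniform limit. Lemma~\ref{l:lsc} gives $\Sl(t,z(t))\le\liminf_\tau\Gamma_\tau(t)$ for $t\in(0,T]$. By Fatou's lemma and lower semicontinuity, \eqref{discrete} with $j=N$ yields \eqref{edi}.

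\paragraph{Energy balance.}
Let $z$ be any viscous solution. By \eqref{edi}, $\Sl(\cdot,z(\cdot))\in L^2(0,T)$, so the curve $t\mapsto(t,z(t))$ is admissible. We have
\[
\frac\epsilon2\|z'\|_2^2+\frac1{2\epsilon}\Sl^2=\Sl\|z'\|_2+\frac1{2\epsilon}\big(\epsilon\|z'\|_2-\Sl\big)^2 .
\]
Comparing \eqref{edi} with \eqref{chain}, we find that $\Sl=\epsilon\|z'\|_2$ a.e., and that Corollary~\ref{c:equal} applies. The corollary gives \eqref{edb} and the continuity in $W^{1,q}(\Omega)$. It also gives \eqref{pde} at a.e.\ time with $\Sl>0$. At a.e.\ time with $\Sl=0$, both terms in \eqref{pde} vanish. \qed

\section{Vanishing viscosity limit}\label{s:limit}

\subsection{Parameterized Balanced Viscosity solutions}

\begin{definition}
An admissible curve $(\hat t,\hat z):[0,L]\to[0,T]\times\calK$ is a \emph{parameterized Balanced Viscosity solution} if $\hat t(0)=0$, $\hat t(L)=T$, $\hat z(0)=z_0$, and:
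\begin{itemize}
\item[(a)] $\hat t'=0$ a.e.\ in $G=\{\Sl(\hat t,\hat z)>0\}$;
\item[(b)] for every $s\in[0,L]$,
\begin{equation}\label{balance}
\calI(\hat t(s),\hat z(s))+\kappa\|z_0-\hat z(s)\|_1+\int_0^s\Sl(\hat t,\hat z)\|\hat z'\|_2\dd r=\calI(0,z_0)+\int_0^s\partial_t\calI(\hat t,\hat z)\,\hat t'\dd r .
\end{equation}
\end{itemize}
It is \emph{normalized} if, for every $s\in[0,L]$,
\begin{equation}\label{normal}
\hat t(s)+\|z_0-\hat z(s)\|_1+\int_0^s\Sl(\hat t,\hat z)\|\hat z'\|_2\dd r=s .
\end{equation}
\end{definition}

Condition (a) says that the state is locally stable whenever time advances. A normalized solution is non-degenerate: it is not constant on any interval.

\subsection{The vanishing viscosity result}

Let $\epsilon_n\to0$, and let $z_{\epsilon_n}$ be any viscous solutions. As in \cite{MRS}, we use the energy-dissipation arclength
\[
\mathsf s_n(t)=t+\|z_0-z_{\epsilon_n}(t)\|_1+\epsilon_n\int_0^t\|z_{\epsilon_n}'\|_2^2\dd r,\qquad L_n=\mathsf s_n(T).
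\]
By \eqref{edb}, the curves $z_{\epsilon_n}$ are uniformly bounded, and so are the numbers $L_n$. Define $\hat t_n=\mathsf s_n^{-1}$ and $\hat z_n=z_{\epsilon_n}\circ\hat t_n$ on $[0,L_n]$, and extend them as constants for $s>L_n$.

\begin{theorem}[Main result]\label{t:main}
Along a subsequence, $L_n\to L$ and
\[
(\hat t_n,\hat z_n,u(\hat t_n,\hat z_n))\to(\hat t,\hat z,u(\hat t,\hat z))\qquad\text{in }\mathrm C\big([0,L];\R\times W^{1,q}(\Omega)\times\calU\big),
\]
where $(\hat t,\hat z)$ is a normalized parameterized Balanced Viscosity solution. Moreover, for a.a.\ $s\in G$ there is $\lambda(s)\in(0,\infty)$ such that
\begin{equation}\label{jumpflow}
\lambda(s)\hat z'(s)+\xi^+(\hat t(s),\hat z(s))=0 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: compactness.} Put $S_n=\Sl(\hat t_n,\hat z_n)$ and $V_n(s)=\int_0^sS_n\|\hat z_n'\|_2\dd r$. By \eqref{pde} we have $\Sl(t,z_{\epsilon_n})=\epsilon_n\|z_{\epsilon_n}'\|_2$ a.e. A change of variables and \eqref{edb} then give
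\begin{gather}
\hat t_n(s)+\|z_0-\hat z_n(s)\|_1+V_n(s)=\min\{s,L_n\},\label{normaln}\\
\calJ(\hat t_n(s),\hat z_n(s))+V_n(s)=\calJ(0,z_0)+\int_0^s\partial_t\calI(\hat t_n,\hat z_n)\hat t_n'\dd r,\label{balancen}\\
\int_0^\infty S_n^2\,\hat t_n'\dd s=\epsilon_n^2\int_0^T\|z'_{\epsilon_n}\|_2^2\dd t\le C\epsilon_n .\label{small}
\end{gather}
The three terms on the left of \eqref{normaln} are nondecreasing, hence $1$-Lipschitz. By monotonicity, $\hat z_n$ is $1$-Lipschitz in $L^1(\Omega)$. So, along a subsequence, $L_n\to L$ and $(\hat t_n,\hat z_n,V_n)\to(\hat t,\hat z,V)$ uniformly in $\R\times L^2(\Omega)\times\R$. The limit $\hat z$ is bounded and nonincreasing, and $\hat t(0)=0$, $\hat t(L)=T$, $\hat z(0)=z_0$.

The functions $\partial_t\calI(\hat t_n,\hat z_n)$ converge uniformly, and $\hat t_n'\to\hat t'$ weakly$^*$ in $L^\infty$. Hence the right-hand side of \eqref{balancen} converges uniformly. Therefore $\calJ(\hat t_n,\hat z_n)$ converges uniformly to a continuous function $j$, and
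\begin{equation}\label{limitbal}
j(s)+V(s)=\calJ(0,z_0)+\int_0^s\partial_t\calI(\hat t,\hat z)\hat t'\dd r,\qquad\calJ(\hat t(s),\hat z(s))\le j(s).
\end{equation}

\emph{Step 2: the limit is admissible.} Write $S=\Sl(\hat t,\hat z)$. Let $K\subset G$ be a compact interval, and let $\beta$ be continuous on $K$ with $0<\beta<S$. By Lemma~\ref{l:lsc}, $\liminf_nS_n(s_n)\ge S(s)$ whenever $s_n\to s$. Hence $S_n\ge\beta$ on $K$ for all large $n$.

Now \eqref{small} gives $\int_K\hat t_n'\dd s\to0$, so $\hat t$ is constant on $K$. Since $V_n'\le1$, the derivatives $\hat z_n'$ are bounded in $L^\infty(K;L^2(\Omega))$. Hence $\hat z$ is Lipschitz on $K$ with values in $L^2(\Omega)$, and weak lower semicontinuity gives
\[
\int_K\beta\|\hat z'\|_2\dd s\le\liminf_n\int_KS_n\|\hat z_n'\|_2\dd s=\int_KV'\dd s .
\]
Since $S$ is positive and lower semicontinuous on $K$, it is an increasing limit of such functions $\beta$. We conclude that $S\|\hat z'\|_2\le V'$ a.e.\ in $G$. Thus $(\hat t,\hat z)$ is admissible, it satisfies (a), and
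\begin{equation}\label{disslsc}
\int_0^sS\|\hat z'\|_2\dd r\le V(s).
\end{equation}

\emph{Step 3: energy balance.} By Theorem~\ref{t:chain} and \eqref{limitbal},
\[
j(s)+V(s)\le\calJ(\hat t(s),\hat z(s))+\int_0^sS\|\hat z'\|_2\dd r .
\]
So the inequalities in \eqref{limitbal} and \eqref{disslsc} are both equalities. This proves \eqref{balance}. Passing to the limit in \eqref{normaln} proves \eqref{normal}.

\emph{Step 4: strong convergence and flow rule.} Corollary~\ref{c:equal} applies, so $\hat z$ is continuous in $W^{1,q}(\Omega)$. If $s_n\to s$, then
\[
\calJ(\hat t_n(s_n),\hat z_n(s_n))\to j(s)=\calJ(\hat t(s),\hat z(s)),
\]
and Lemma~\ref{l:lsc} gives $\hat z_n(s_n)\to\hat z(s)$ in $W^{1,q}(\Omega)$. This is the asserted uniform convergence. The convergence of the displacements follows from Lemma~\ref{l:elastic}.

Finally, differentiating \eqref{normal} gives $\|\hat z'\|_1+S\|\hat z'\|_2=1$ a.e.\ in $G$. So $\hat z'\ne0$ and $S<\infty$ a.e.\ in $G$. Now \eqref{align} gives \eqref{jumpflow} with $\lambda=S/\|\hat z'\|_2$.
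\end{proof}

\subsection{Consequences}

We first return to physical time, as in \cite{MRS,KRZ19}. For $z_-\ge z_+$, define the viscous jump cost
\[
\Delta(t;z_-,z_+)=\inf\int_a^b\Sl(t,\vartheta)\|\vartheta'\|_2\dd s .
\]
The infimum is taken over all admissible curves $s\mapsto(t,\vartheta(s))$ with constant first component that join $z_-$ to $z_+$. We use the conventions $z(0-)=z(0)$ and $z(T+)=z(T)$.

\begin{corollary}\label{c:bv}
Along a further subsequence, $z_{\epsilon_n}(t)\to z(t)$ in $W^{1,q}(\Omega)$ for every $t\in[0,T]$. The limit is nonincreasing, has one-sided limits in $W^{1,q}(\Omega)$, and has an at most countable jump set $\mathrm J_z$. It satisfies $\Sl(t,z(t))=0$ for $t\notin\mathrm J_z$ and, for every $t\in[0,T]$,
\[
\calJ(t,z(t))+\sum_{r\in\mathrm J_z,\,r\le t}\Delta(r;z(r-),z(r))+\sum_{r\in\mathrm J_z,\,r<t}\Delta(r;z(r),z(r+))=\calJ(0,z_0)+\int_0^t\partial_t\calI(r,z(r))\dd r .
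\]
\end{corollary}

\begin{proof}
By Helly's theorem we may assume that $\mathsf s_n\to\mathsf s$ pointwise. Then $\hat t(\mathsf s(t))=t$, and Theorem~\ref{t:main} gives $z_{\epsilon_n}(t)\to z(t):=\hat z(\mathsf s(t))$.

Write $\hat t^{-1}(t)=[s_-(t),s_+(t)]$. Then $z(t\pm)=\hat z(s_\pm(t))$. By \eqref{normal} and monotonicity, $t\in\mathrm J_z$ if and only if $s_-(t)<s_+(t)$. Since $\hat t$ is locally constant on the relatively open set $G$, we have $G\subset\hat t^{-1}(\mathrm J_z)$. This gives the stability for $t\notin\mathrm J_z$.

By Theorem~\ref{t:chain}, $\Delta(t;z_-,z_+)\ge\calJ(t,z_-)-\calJ(t,z_+)$. By \eqref{balance}, the restrictions of $\hat z$ to $[s_-(t),\mathsf s(t)]$ and $[\mathsf s(t),s_+(t)]$ attain this lower bound, so they are optimal. Hence the two sums add up to $\int_0^{\mathsf s(t)}\Sl(\hat t,\hat z)\|\hat z'\|_2\dd s$. The claim follows from \eqref{balance} at $s=\mathsf s(t)$, after the change of variables $r=\hat t(s)$ in the last integral.
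\end{proof}

\begin{corollary}\label{c:krz}
Assume the hypotheses of \cite{KRZ15}. Every weak solution in the sense of \cite[Def.~3.1]{KRZ15} satisfies its energy inequality as an equality on every interval. So does every weak parameterized solution in the sense of \cite[Def.~7.2]{KRZ15} that is bounded in $W^{1,q}(\Omega)$, in particular every limit given by \cite[Thm.~7.4]{KRZ15}.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{t:visc}, since $\Sl=\epsilon\|z'\|_2$ a.e.

A weak parameterized solution $(\hat t,\hat z)$ is Lipschitz in $\R\times L^2(\Omega)$. Its dissipation integral is finite, which forces $\hat z'\le0$ a.e.\ and $\hat t'=0$ a.e.\ in $G$. That integral then equals $\int(\kappa\|\hat z'\|_1+\Sl\|\hat z'\|_2)\dd s$. So the curve is admissible, its energy inequality is the opposite of \eqref{chain} for $m=1$, and Corollary~\ref{c:equal} applies.
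\end{proof}

\begin{remark}[What is not proved]
The solutions constructed in \cite{KRZ15} also have uniformly bounded length in $L^2(\Omega)$. Under our weaker hypotheses we bound only the length in $L^1(\Omega)$ and the weighted length $\int\Sl\|z'\|_2$. These bounds suffice for the energy balance, and we do not know whether the $L^2$ bound persists. We do not prove uniqueness of viscous solutions, nor that $z'(t)\in W^{1,q}(\Omega)$. Finally, we do not know whether \eqref{soft} can be dropped when $q\le d$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AN} S.~Almi, M.~Negri, Analysis of staggered evolutions for nonlinear energies in phase field fracture, \emph{Arch. Ration. Mech. Anal.} 236 (2020); arXiv:1904.01895.
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BM} J.-F.~Babadjian, V.~Millot, Unilateral gradient flow of the Ambrosio--Tortorelli functional by minimizing movements, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014); arXiv:1207.3687.
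\bibitem{BoM} L.~Boccardo, F.~Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.
\bibitem{CL} V.~Crismale, G.~Lazzaroni, Viscous approximation of quasistatic evolutions for a coupled elastoplastic-damage model, \emph{Calc. Var. Partial Differential Equations} 55 (2016).
\bibitem{DFT} G.~Dal Maso, G.~A.~Francfort, R.~Toader, Quasistatic crack growth in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 165--225.
\bibitem{EM} M.~Efendiev, A.~Mielke, On the rate-independent limit of systems with dry friction and small viscosity, \emph{J. Convex Anal.} 13 (2006), 151--167.
\bibitem{KN} M.~Kimura, M.~Negri, Weak solutions for gradient flows under monotonicity constraints, arXiv:1908.10111.
\bibitem{KRZ13} D.~Knees, R.~Rossi, C.~Zanini, A vanishing viscosity approach to a rate-independent damage model, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 565--616.
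\bibitem{KRZ15} D.~Knees, R.~Rossi, C.~Zanini, A quasilinear differential inclusion for viscous and rate-independent damage systems in non-smooth domains, \emph{Nonlinear Anal. Real World Appl.} 24 (2015), 126--162. Statement numbers refer to arXiv:1311.3742.
\bibitem{KRZ19} D.~Knees, R.~Rossi, C.~Zanini, Balanced Viscosity solutions to a rate-independent system for damage, \emph{European J. Appl. Math.} 30 (2019); arXiv:1704.08849.
\bibitem{MRS} A.~Mielke, R.~Rossi, G.~Savar\'e, Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems, \emph{J. Eur. Math. Soc.} 18 (2016), 2107--2165.
\bibitem{Neg} M.~Negri, A unilateral $L^2$-gradient flow and its quasi-static limit in phase-field fracture by an alternate minimizing movement, \emph{Adv. Calc. Var.} 12 (2019), 1--29.
\bibitem{Rak} M.~Rakovsky, Existence, uniqueness and regularity of solutions to the parabolic Ambrosio--Tortorelli system, arXiv:2607.03373 (2026).
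\end{thebibliography}

\end{document}
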